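\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mbK}{\mathbb{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ai}{\mathrm{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A Short Proof of Relaxation\\ from the Zeros of the Airy Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Dyson's model with $\beta=2$, Brownian particles on the line repel one another with a force equal to the inverse of their distance. Katori and Tanemura started this model from the first $N$ zeros of the Airy function and added a parabolic drift. They showed that the limit $N\to\infty$ is a determinantal process, and that it relaxes to the stationary process with the extended Airy kernel. We give a short proof of both statements. For the first, we observe that the integrand of the $N$-particle kernel is that of the limit kernel times a factor of modulus at most one. For the second, we write the kernel as a double contour integral and take square roots of the integration variables. The exponent becomes exactly the cubic of the Airy kernel plus quartic terms divided by the times. Each limit is then one application of dominated convergence.
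\end{abstract}

\section{Introduction}

\subsection{Dyson's Model Started from the Airy Zeros}

A basic question about an infinite particle system is whether it approaches equilibrium from a given deterministic configuration. For long-range interactions few examples are understood. Some of them come from Dyson's model \cite{Dys62} with $\beta=2$,
\begin{equation}
dX_j(t)=dB_j(t)+\sum_{k\ne j}\frac{dt}{X_j(t)-X_k(t)},
\qquad 1\le j\le N,
\label{eqn:Dyson}
\end{equation}
where the $B_j$ are independent standard Brownian motions.

The equilibrium state considered here is the Airy point process, which describes the largest eigenvalues of a large GUE matrix \cite{TW94}. Its stationary dynamics \cite{PS02,Joh03} is determinantal with the \emph{extended Airy kernel}
\begin{equation}
\bK_{\Ai}(t,y|x)=
\begin{cases}
\displaystyle\int_0^\infty du\,e^{-ut/2}\Ai(u+x)\Ai(u+y), & t\ge0,\\[3mm]
\displaystyle-\int_{-\infty}^0 du\,e^{-ut/2}\Ai(u+x)\Ai(u+y), & t<0.
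\end{cases}
\label{eqn:AiryK}
\end{equation}

Let $\cA=\{a_1,a_2,\dots\}$, $0>a_1>a_2>\cdots$, be the zero set of $\Ai$, and let $\cA_N=\{a_1,\dots,a_N\}$. Start (\ref{eqn:Dyson}) from $X_j(0)=a_j$ and put
\begin{equation}
Y_j(t)=X_j(t)+\frac{t^2}{4}+D_Nt,\qquad
D_N=d_1+\sum_{\ell=1}^N\frac1{a_\ell},\qquad
d_1=\frac{\Ai'(0)}{\Ai(0)}.
\label{eqn:Y}
\end{equation}
We write $\Xi_N(t)=\sum_{j=1}^N\delta_{Y_j(t)}$. The main theorem of Katori and Tanemura \cite[Theorem 2.6]{KT09} has two parts: (i) $\Xi_N$ converges as $N\to\infty$ to a determinantal process with an explicit kernel, and (ii) this process relaxes to the one with kernel (\ref{eqn:AiryK}). Our purpose is to prove this theorem by a short direct argument.

\subsection{Correlation Kernels and Entire Functions}

For $t\in\R\setminus\{0\}$ and $x,y\in\C$, set
\begin{equation}
p_{\Ai}(t,x|y)=\frac1{\sqrt{2\pi|t|}}
\exp\left[-\frac{(x-y)^2}{2t}-\frac{t(x+y)}4+\frac{t^3}{96}\right].
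\label{eqn:pAi}
\end{equation}
The kernel in part (i) is, for $s,t>0$ and $x,y\in\R$,
\begin{align}
\mbK_{\Ai}(s,x;t,y)&=\sum_{a\in\cA}\int_{i\R}\frac{dz}{i}\,I(a,z)
-\one(s>t)\,p_{\Ai}(s-t,x|y),
\label{eqn:K}\\
I(a,z)&=p_{\Ai}(s,x|a)\,\frac{\Ai(z)}{(z-a)\Ai'(a)}\,p_{\Ai}(-t,z|y).
\label{eqn:I}
\end{align}
Here $i=\sqrt{-1}$, and all unbounded contours in this paper are oriented by increasing imaginary part.

In \cite{KT09}, part (i) is deduced from an existence theorem for a class of initial configurations, which rests on a series of uniform growth estimates for Weierstrass products. Part (ii) uses the Airy transform of a Gaussian and the completeness of the Fourier--Airy system in $L^2(0,\infty)$. These give $\bK_{\Ai}$ plus a remainder, whose decay is stated there without an estimate.

Assiotis and Li \cite{AL26} recently proved a general continuity theorem for kernels built from Laguerre--P\'olya functions, by bounding these functions and their reciprocals along contours. It gives another route to the limit $N\to\infty$. Their relaxation theorem concerns symmetric configurations and the sine process. For rescaled finite systems, steepest descent in a double contour integral is a standard method; see \cite{Joh01} for the bulk and \cite{CNV20,NV22} for Airy limits. We borrow the double contour form from this literature.

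Our proof consists of two observations. First, passing from infinitely many particles to $N$ particles multiplies $I(a,z)$ by a number of modulus at most one. So no estimate uniform in $N$ has to be made. Second, at the point $w=(s/2+\omega)^2$,
\begin{equation}
p_{\Ai}(s,x|w)\,e^{\frac23(s/2+\omega)^3}
=\frac1{\sqrt{2\pi s}}
\exp\left[-\frac{\omega^3}3+x\omega-\frac{(\omega^2-x)^2}{2s}\right].
\label{eqn:key}
\end{equation}
The exponential on the left is the leading behavior of $1/\Ai(w)$. In the exponent on the right, time appears only in the last term, which vanishes as $s\to\infty$. This is the relaxation. Since the exponent is a polynomial, fixed straight contours suffice and no saddle point analysis is needed.

Section 2 contains the preliminaries and the statements, Section 3 three lemmas on the Airy function, and Section 4 the proofs.

\section{Preliminaries and Main Results}

\subsection{Determinantal processes}

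Let $\mM$ be the Polish space of locally finite point configurations on $\R$, with the vague topology. Let $\mbK(s,x;t,y)$ be continuous in $(x,y)$. An $\mM$-valued process $\Xi$ is \emph{determinantal with kernel} $\mbK$ on a time interval if, for every finite set $\T$ of times in it and every continuous real $f$ with compact support in $\T\times\R$,
\begin{equation}
\E\exp\Big\{\sum_{t\in\T}\int_\R f(t,x)\,\Xi(t,dx)\Big\}
=\sum_{k\ge0}\frac1{k!}\int_{(\T\times\R)^k}
\det_{1\le j,l\le k}[\mbK(u_j;u_l)]\prod_{j=1}^k(e^{f(u_j)}-1)\,du_j .
\label{eqn:det}
\end{equation}
Here $du$ is counting measure times Lebesgue measure. The determinants are the multitime correlation functions. They do not change when $\mbK$ is multiplied by a \emph{gauge factor} $h(s,x)/h(t,y)$. The following lemma is standard.

\begin{lem}\label{lem:conv}
Let $\Xi_n$ be determinantal with kernel $\mbK_n$ on a fixed time interval. Suppose that $\mbK_n\to\mbK$ locally uniformly in $(x,y)$ for each $s,t$. Then a determinantal process with kernel $\mbK$ exists, and $\Xi_n$ converges to it in finite dimensional distributions.
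\end{lem}

\begin{proof}
By Hadamard's inequality the $k$-th term of (\ref{eqn:det}) for $\mbK_n$ is at most $C^kk^{k/2}/k!$ in modulus, with $C$ independent of $n$. So the series are bounded in $n$ and converge to the series for $\mbK$. Boundedness for all $f$ gives tightness of $(\Xi_n(t))_{t\in\T}$. Applied to $2f$, it gives uniform integrability on the left of (\ref{eqn:det}). Hence every limit law satisfies (\ref{eqn:det}) with $\mbK$, which determines it. These laws are consistent in $\T$, and Kolmogorov's extension theorem gives the process.
\end{proof}

Our starting point, as in \cite{KT09}, is the known finite-particle formula \cite[Proposition 2.1]{KT10}; see also \cite[Corollary 1.2]{KT13}. Put $p(t,x)=e^{-x^2/2t}/\sqrt{2\pi|t|}$. If (\ref{eqn:Dyson}) starts from a set $\Lambda$ of $N$ distinct points, then $\sum_j\delta_{X_j(t)}$ is determinantal on $(0,\infty)$ with kernel
\begin{align}
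\mbK^\Lambda(s,x;t,y)={}&\sum_{a\in\Lambda}\int_{i\R}\frac{dz}{i}\,
p(s,x-a)\Big(\prod_{b\in\Lambda\setminus\{a\}}\frac{z-b}{a-b}\Big)p(-t,z-y)
\nonumber\\
&-\one(s>t)\,p(s-t,x-y).
\label{eqn:finite}
\end{align}

\subsection{The canonical product of the Airy function}

We use the following classical facts \cite{VS04,Lev96}. For any $c>0$,
\begin{equation}
\Ai(z)=\frac1{2\pi i}\int_{c+i\R}d\zeta\,e^{S(\zeta,z)},
\qquad S(\zeta,z)=\frac{\zeta^3}3-z\zeta .
\label{eqn:Ai}
\end{equation}
This entire function satisfies $\Ai''(z)=z\Ai(z)$, $\Ai'(0)\ne0$ and $|\Ai(z)|\le Ce^{C|z|^{3/2}}$. Its zeros are simple and negative, $\sum_ja_j^{-2}<\infty$, and its Hadamard factorization is
\begin{equation}
\Ai(z)=\Ai(0)\,e^{d_1z}\prod_{j\ge1}\Big(1-\frac z{a_j}\Big)e^{z/a_j}.
\label{eqn:Had}
\end{equation}
We split it as $\Ai=F_NT_N$, where
\[
F_N(z)=\Ai(0)\,e^{D_Nz}\prod_{j\le N}\Big(1-\frac z{a_j}\Big),
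\qquad
T_N(z)=\prod_{j>N}\Big(1-\frac z{a_j}\Big)e^{z/a_j}.
\]
The tail $T_N$ of the convergent product tends to $1$ pointwise.

\begin{lem}\label{lem:tail}
If $a\in\cA_N$ and $z\in i\R$, then $0<T_N(a)\le1\le|T_N(z)|$.
\end{lem}

\begin{proof}
For $j>N$, the number $u=a/a_j$ lies in $(0,1)$, so $0<(1-u)e^u\le1$. The number $u=z/a_j$ is purely imaginary, so $|(1-u)e^u|\ge1$.
\end{proof}

\subsection{Statement of results}

\begin{prop}\label{prop:finite}
The process $\Xi_N$ is determinantal on $(0,\infty)$ with kernel
\begin{equation}
\mbK_N(s,x;t,y)=\sum_{a\in\cA_N}\int_{i\R}\frac{dz}{i}\,
I(a,z)\,\frac{T_N(a)}{T_N(z)}-\one(s>t)\,p_{\Ai}(s-t,x|y).
\label{eqn:KN}
\end{equation}
\end{prop}

\begin{thm}[Katori--Tanemura]\label{thm:main}
{\rm (i)} There is a process $(\Xi_{\cA}(t),\PP_{\Ai})$, with $\Xi_{\cA}(0)=\sum_{a\in\cA}\delta_a$, which is determinantal on $(0,\infty)$ with the kernel $\mbK_{\Ai}$ of {\rm(\ref{eqn:K})}. As $N\to\infty$, $\Xi_N$ converges to it in finite dimensional distributions.

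{\rm (ii)} Let $(\Xi_{\cA}(t),\bP_{\Ai})$ be the determinantal process with kernel $\bK_{\Ai}(t-s,y|x)$. Then
\[
(\Xi_{\cA}(t+\theta),\PP_{\Ai})\to(\Xi_{\cA}(t),\bP_{\Ai})
\quad\text{as }\theta\to\infty
\]
weakly in the sense of finite dimensional distributions.
\end{thm}

\subsection{Remarks}

(1) The only results taken from the literature on particle systems or special functions are (\ref{eqn:finite}) and the classical facts in Section 2.2. No lemma of \cite{KT09} is assumed.

\medskip\noindent
(2) We do not reprove the separate existence theorem for other initial configurations \cite[Theorem 2.5]{KT09}. Lemma \ref{lem:tail} makes it unnecessary for the main theorem.

\medskip\noindent
(3) The proof also gives a rate. For fixed $s,t$, and locally uniformly in $(x,y)$,
\begin{equation}
\mbK_{\Ai}(s+\theta,x;t+\theta,y)=\bK_{\Ai}(t-s,y|x)+O(1/\theta).
\label{eqn:rate}
\end{equation}

\section{Properties of the Airy Function}

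\subsection{Lower bounds}

\begin{lem}\label{lem:lower}
We have $|\Ai'(a)|\ge|\Ai'(0)|$ for all $a\in\cA$. Moreover, there are $b_k\to-\infty$ such that $|\Ai(w)|\ge|\Ai'(0)|\,|b_k|^{-1/2}$ on the line $\Re w=b_k$.
\end{lem}

\begin{proof}
The derivative of $\Ai'(x)^2-x\Ai(x)^2$ is $-\Ai(x)^2$. Hence
\[
\Ai'(x)^2+|x|\Ai(x)^2\ge\Ai'(0)^2,\qquad x\le0 .
\]
Take $x=a$ for the first claim. For the second, take $x=b_k$, a zero of $\Ai'$ in $(a_{k+1},a_k)$, and note that $|\Ai(w)|\ge|\Ai(\Re w)|$, factor by factor in (\ref{eqn:Had}).
\end{proof}

\subsection{Asymptotics in a half-plane}

We need the usual asymptotics of $\Ai(v^2)$, uniformly in $\Im v$. It follows from a classical integral (see \cite{Cop63}) by one integration by parts. Fractional powers are principal throughout.

\begin{lem}\label{lem:asym}
For $\Re v>0$, put $A(v)=2\sqrt{\pi v}\,e^{2v^3/3}\Ai(v^2)$. Then
\[
|A(v)-1|\le\tfrac12(\Re v)^{-3/2}.
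\]
\end{lem}

\begin{proof}
For $v>0$, the substitution $\zeta=v+ik$ in (\ref{eqn:Ai}) gives
\[
A(v)=\sqrt{v/\pi}\int_\R dk\,e^{-vk^2-ik^3/3}.
\]
By analyticity this holds for $\Re v>0$. The function $g(k)=(e^{-ik^3/3}-1)/k$ satisfies $|g'(k)|\le4|k|/3$, and
\[
A(v)-1=\sqrt{v/\pi}\int_\R dk\,ke^{-vk^2}g(k)
=\frac1{2\sqrt{\pi v}}\int_\R dk\,e^{-vk^2}g'(k).
\]
The modulus of the last expression is at most $2/(3\sqrt{\pi|v|}\,\Re v)$.
\end{proof}

\subsection{The extended Airy kernel}

Given $\tau\in\R$, put $c=1+|\tau|$ and
\[
C_-=\{-c+ir:r\in\R\},\qquad C_+=\{c+|r|+ir:r\in\R\}.
\]
For $\omega\in C_-$, $\zeta\in C_+$ and $x,y$ in a compact subset of $\R$,
\begin{equation}
\Re\Big(\frac\tau2+\zeta-\omega\Big)\ge2,\qquad
\big|e^{S(\zeta,y)-S(\omega,x)}\big|\le Ce^{-|\zeta|^2-|\omega|^2}.
\label{eqn:decay}
\end{equation}
Indeed, $\Re S(\omega,x)=cr^2+O(1)$ on $C_-$, and $\Re S(\zeta,y)=-\frac23|r|^3+O(1+r^2)$ on $C_+$. The next formula is well known \cite{Oko02,Joh03}, and we include its proof.

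\begin{lem}\label{lem:ext}
For $\tau,x,y\in\R$,
\[
\bK_{\Ai}(\tau,y|x)=\int_{C_+}\frac{d\zeta}{2\pi i}\int_{C_-}\frac{d\omega}{2\pi i}\,
\frac{e^{S(\zeta,y)-S(\omega,x)}}{\tau/2+\zeta-\omega}
-\one(\tau<0)\,p_{\Ai}(-\tau,x|y).
\]
\end{lem}

\begin{proof}
In (\ref{eqn:Ai}) we may bend the contour to $C_+$, or substitute $\zeta=-\omega$. Writing $1/\lambda=\int_0^\infty du\,e^{-u\lambda}$ with $\lambda=\tau/2+\zeta-\omega$, we therefore find that the double integral equals $\int_0^\infty du\,e^{-u\tau/2}\Ai(u+x)\Ai(u+y)$. This settles the case $\tau\ge0$.

If $\tau<0$, put $\gamma=-\tau/4$. By (\ref{eqn:Ai}), $e^{\gamma u}\Ai(u+x)=\frac1{2\pi}\int_\R dk\,e^{-iku}e^{S(\gamma+ik,x)}$. Plancherel's theorem gives
\[
\int_\R du\,e^{2\gamma u}\Ai(u+x)\Ai(u+y)
=\int_\R\frac{dk}{2\pi}\,e^{2\gamma^3/3-2\gamma k^2-\gamma(x+y)-ik(x-y)}
=p_{\Ai}(4\gamma,x|y).
\]
Subtracting this from the integral over $(0,\infty)$ gives (\ref{eqn:AiryK}).
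\end{proof}

\section{Proof of Results}

\subsection{Proof of Proposition \ref{prop:finite}}

As in \cite{KT09}, the drift is absorbed by a gauge factor. Put
\[
m(t)=\frac{t^2}4+D_Nt,\qquad
h(t,x)=\exp\Big\{m'(t)x-\frac12\int_0^tdr\,m'(r)^2\Big\}.
\]
For $s\ne t$ and $x,y\in\C$ we have
\begin{equation}
p\big(s-t,\,x-m(s)-y+m(t)\big)=\frac{h(s,x)}{h(t,y)}\,p_{\Ai}(s-t,x|y).
\label{eqn:gauge}
\end{equation}
To check this, put $\delta=s-t$ and $\mu=D_N+(s+t)/4$, and compare exponents using
\[
m(s)-m(t)=\delta\mu,\quad m'(s)=\mu+\frac\delta4,\quad m'(t)=\mu-\frac\delta4,\quad
\int_t^sdr\,m'(r)^2=\delta\mu^2+\frac{\delta^3}{48}.
\]
By (\ref{eqn:Y}), $\Xi_N$ has the kernel $\mbK^{\cA_N}(s,x-m(s);t,y-m(t))$. Apply (\ref{eqn:gauge}) to each of the three factors $p$ in (\ref{eqn:finite}), noting that $m(0)=0$ and $h(0,z)=e^{D_Nz}$. Up to the gauge factor $h(s,x)/h(t,y)$, each $p$ becomes the corresponding $p_{\Ai}$, and the product over $b$ becomes
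\[
e^{D_N(z-a)}\prod_{b\in\cA_N\setminus\{a\}}\frac{z-b}{a-b}
=\frac{F_N(z)}{(z-a)F_N'(a)}
=\frac{\Ai(z)}{(z-a)\Ai'(a)}\,\frac{T_N(a)}{T_N(z)}.
\]
In the last step we used $\Ai'(a)=F_N'(a)T_N(a)$. This is (\ref{eqn:KN}). \qed

\subsection{Proof of Theorem \ref{thm:main} (i)}

Fix $s,t,L>0$. Let $|x|,|y|\le L$ and $0\le\Re z\le L(1+|\Im z|^{1/2})$. For $a\in\cA$ we have $|z-a|\ge|a_1|$ and, by Lemma \ref{lem:lower}, $|\Ai'(a)|\ge|\Ai'(0)|$. So (\ref{eqn:pAi}) and $|\Ai(z)|\le Ce^{C|z|^{3/2}}$ give
\begin{equation}
|I(a,z)|\le C(s,t,L)\exp\Big[-\frac{a^2}{4s}-\frac{(\Im z)^2}{4t}\Big].
\label{eqn:Ibound}
\end{equation}
This bound is integrable over $i\R$, and summable over $\cA$ because $\sum a^{-2}<\infty$.

The extra factor $\one(a\in\cA_N)T_N(a)/T_N(z)$ in (\ref{eqn:KN}) does not depend on $(x,y)$ and tends to $1$. By Lemma \ref{lem:tail} its modulus is at most $1$. Hence $\mbK_N\to\mbK_{\Ai}$ locally uniformly in $(x,y)$, by dominated convergence, and Lemma \ref{lem:conv} applies on $(0,\infty)$. Time $0$ can be included, since $\Xi_N(0)$ is deterministic and tends vaguely to $\sum_{a\in\cA}\delta_a$. \qed

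\subsection{Proof of Theorem \ref{thm:main} (ii)}

Let $G(s,x;t,y)$ be the first term of (\ref{eqn:K}). The second term depends on the times only through $\tau=t-s$, and it equals the last term in Lemma \ref{lem:ext}. By Lemma \ref{lem:conv}, it suffices to show that $G$ tends to the double integral in Lemma \ref{lem:ext}, locally uniformly in $(x,y)$, when $s,t\to\infty$ with $\tau$ fixed.

Assume $s,t\ge2c+2$. For $\omega\in C_-$ and $\zeta\in C_+$, put
\[
v=\frac s2+\omega,\qquad\tilde v=\frac t2+\zeta,
\qquad\text{so that}\qquad 1\le\Re v<\Re\tilde v .
\]
Let $\Gamma_-$ and $\Gamma_+$ be the curves traced by $w=v^2$ and $z=\tilde v^2$. Then $\Gamma_-$ is the parabola $\Re\sqrt w=s/2-c$. It runs counterclockwise around the negative axis, and $\Gamma_+$ lies outside it.

\medskip\noindent
\emph{Step 1: the sum as a contour integral.}
Here $s,t,x,y$ are fixed. With $\sigma=t/2+c$, the points of $\Gamma_+$ are $\sigma^2+2\sigma|r|+2ir(\sigma+|r|)$, $r\in\R$. So (\ref{eqn:Ibound}), with $L$ large, holds between $i\R$ and $\Gamma_+$. We may therefore move the $z$-contour in $G$ to $\Gamma_+$ and sum under the integral. For $z\in\Gamma_+$,
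\begin{equation}
\sum_{a\in\cA}\frac{p_{\Ai}(s,x|a)}{(z-a)\Ai'(a)}
=\int_{\Gamma_-}\frac{dw}{2\pi i}\,\frac{R_s(w,x)}{z-w},
\qquad R_s(w,x)=\frac{p_{\Ai}(s,x|w)}{\Ai(w)}.
\label{eqn:res}
\end{equation}
To see this, close the parabola by its chord on the line $\Re w=b_k$ and use the residue theorem. The chord has length $O(|b_k|^{1/2})$. On it $|z-w|\ge|b_k|$ and, by Lemma \ref{lem:lower}, $|R_s(w,x)|\le e^{-b_k^2/2s+O(|b_k|)}$. Its contribution thus vanishes as $k\to\infty$.

By (\ref{eqn:pAi}), $p_{\Ai}(-t,z|y)\,p_{\Ai}(t,y|z)=1/(2\pi t)$. Hence
\begin{equation}
G=\int_{\Gamma_+}\frac{dz}{2\pi i}\int_{\Gamma_-}\frac{dw}{2\pi i}\,
\frac1{t(z-w)}\,\frac{R_s(w,x)}{R_t(z,y)}.
\label{eqn:double}
\end{equation}
The bounds in Step 3 show that this integral converges absolutely.

\medskip\noindent
\emph{Step 2: the change of variables.}
Insert $v^2-x=(\omega^2-x)+s(\omega+s/4)$ and expand:
\begin{align*}
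\frac{(v^2-x)^2}{2s}+\frac{s(v^2+x)}4-\frac{s^3}{96}
&=\frac{(\omega^2-x)^2}{2s}+\omega^3-x\omega+s\omega^2+\frac{s^2\omega}2+\frac{s^3}{12}\\
&=\frac{(\omega^2-x)^2}{2s}+S(\omega,x)+\frac23v^3 .
\end{align*}
This is (\ref{eqn:key}). By the definition of $A$, it says that
\[
R_s(v^2,x)=\frac{\sqrt{2v/s}}{A(v)}
\exp\Big[-S(\omega,x)-\frac{(\omega^2-x)^2}{2s}\Big].
\]
The same formula holds for $R_t(\tilde v^2,y)$. Since $dz\,dw=4v\tilde v\,d\zeta\,d\omega$ and $z-w=(v+\tilde v)(\tau/2+\zeta-\omega)$, formula (\ref{eqn:double}) becomes
\begin{equation}
G=\int_{C_+}\frac{d\zeta}{2\pi i}\int_{C_-}\frac{d\omega}{2\pi i}\,
\frac{e^{S(\zeta,y)-S(\omega,x)}}{\tau/2+\zeta-\omega}\;J\,e^{Q},
\label{eqn:exact}
\end{equation}
where
\[
J=\frac s{v+\tilde v}\Big(1+\frac{2\omega}s\Big)^{3/2}
\Big(1+\frac{2\zeta}t\Big)^{1/2}\frac{A(\tilde v)}{A(v)},
\qquad
Q=\frac{(\zeta^2-y)^2}{2t}-\frac{(\omega^2-x)^2}{2s}.
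\]

\medskip\noindent
\emph{Step 3: the limit.}
Apart from the factor $Je^Q$, (\ref{eqn:exact}) is the integral in Lemma \ref{lem:ext}. Let $x,y$ range over a compact set. For fixed $\omega$ and $\zeta$, we have $Q\to0$ uniformly in $(x,y)$, and $J\to1$ by Lemma \ref{lem:asym}.

It remains to dominate. We have $\Re(v+\tilde v)\ge(s+t)/2$, and $|A-1|\le1/2$ at $v$ and $\tilde v$. Therefore
\[
|J|\le6\,(1+|\omega|)^{3/2}(1+|\zeta|)^{1/2}.
\]
On $C_+$, $\Re(\zeta^2-y)^2$ is a polynomial in $|r|$ with leading term $-4r^4$. On $C_-$, $\Re(\omega^2-x)^2$ is a polynomial in $r$ with leading term $r^4$. So $\Re Q$ is bounded above, uniformly in $s,t,\omega,\zeta,x,y$. By (\ref{eqn:decay}), dominated convergence applies to (\ref{eqn:exact}), uniformly in $(x,y)$. This proves (ii). \qed

\medskip
Finally we justify (\ref{eqn:rate}). Each of the four factors of $J$ differs from $1$ by at most $C(1+|\omega|+|\zeta|)^2/s$, and
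\[
|e^Q-1|\le|Q|\max(1,e^{\Re Q})\le C(1+|\omega|+|\zeta|)^4/s .
\]
So $s\,|Je^Q-1|$ is bounded by a fixed polynomial in $|\omega|$ and $|\zeta|$, and (\ref{eqn:decay}) gives the rate.

\end{document}
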